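\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\divH}{\operatorname{div}_H}

\title[Time-Periodic Solutions to the Primitive Equations]{A Short Construction of Strong Time-Periodic Solutions to the 3D Primitive Equations with Large Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Galdi, Hieber and Kashiwabara that the three-dimensional primitive equations with a no-slip bottom have a strong $T$-periodic solution for every $T$-periodic force in $L^2(0,T;L^2(\Omega))$. The proof consists of Schauder's theorem and one a priori bound. It involves no weak solutions of the nonlinear problem, no initial-value problem and no uniqueness theorem. For time-independent forces it yields strong steady states.
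\end{abstract}

\maketitle

\section{Introduction}

Let $G=\R^2/\mathbb Z^2$, $h>0$ and $\Omega=G\times(-h,0)$. We study the isothermal primitive equations
\begin{equation}\label{eq:PE}
\begin{array}{rll}
\partial_t v+u\cdot\nabla v-\Delta v+\nabla_H\pi&=f\quad&\text{in }\Omega\times\R,\\
\partial_z\pi&=0&\text{in }\Omega\times\R,\\
\operatorname{div}u&=0&\text{in }\Omega\times\R.
\end{array}
\end{equation}
The unknowns are the pressure $\pi$ and the velocity $u=(v,w)$, whose horizontal part is $v=(v_1,v_2)$. The force $f$ has period $T>0$ in time, and the subscript $H$ refers to the horizontal variables $(x,y)\in G$. Lateral periodicity is built into the choice of $G$. On the top $\Gamma_u=G\times\{0\}$ and the bottom $\Gamma_b=G\times\{-h\}$ we require
\begin{equation}\label{eq:BC}
\partial_zv=0,\ \ w=0\quad\text{on }\Gamma_u,\qquad\qquad v=0,\ \ w=0\quad\text{on }\Gamma_b.
\end{equation}

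The mathematical theory of these equations begins with the weak solutions of Lions, Temam and Wang \cite{LTW92}. Local strong solutions are due to Guill\'en-Gonz\'alez, Masmoudi and Rodr\'{\i}guez-Bellido \cite{GMR01}. Global existence for large data was proved by Cao and Titi \cite{CT07} and by Kobelkov \cite{Kob06}, and for a no-slip bottom by Kukavica and Ziane \cite{KZ07}; see also Hieber and Kashiwabara \cite{HK16}.

Strong time-periodic solutions were found for small forces by Tachim Medjo \cite{Tac10} and by Hsia and Shiue \cite{HS13}. Galdi, Hieber and Kashiwabara \cite{GHK17} then removed the restriction on the size of $f$. They build a weak periodic solution by Galerkin's method, solve the forced initial-value problem globally by means of the local theory of \cite{GMR01} and the estimates of \cite{HK16}, and identify the two solutions by weak-strong uniqueness. This is the only route to the theorem that we know of in the literature. It is also the one taken in the recent extension \cite{DHPZ25} to a coupled climate model.

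The purpose of this note is to prove the theorem of \cite{GHK17}, under the same hypotheses, by a direct argument that stays within the class of strong periodic functions. It rests on two observations.

First, the a priori bound survives when the convective term is multiplied by an arbitrary factor $\theta(t)\in[0,1]$ that \emph{depends on time only}. For $\theta=(1+\varepsilon\|u\cdot\nabla v\|_{L^2(\Omega)})^{-1}$ the nonlinearity is bounded, so Schauder's theorem gives a strong periodic solution, and the bound allows us to let $\varepsilon\to0$. This replaces the Galerkin scheme, the local existence theory and weak-strong uniqueness. Scalar cut-offs of this kind are a familiar device; compare the globally modified Navier--Stokes equations of Caraballo, Real and Kloeden \cite{CRK06}.

Second, the main part of the bound follows from testing the equation once, with
\[
\varphi=|v|^2v-\partial_z^2v.
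\]
Convection then costs at most half of the dissipation. The pressure acts only on the vertical mean of $\varphi$, and this mean is of lower order, by the embedding $W^{1,1}(G)\hookrightarrow L^2(G)$ and the fundamental theorem of calculus.

This estimate owes much to earlier work. The use of the two-dimensionality of the pressure goes back to \cite{CT07,Kob06}, and the passage from a Lebesgue norm of the velocity to $\partial_zv$ and then to $\nabla v$ goes back to \cite{CT07}. For a no-slip bottom the first two of these quantities were coupled in \cite{KZ07,HK16}. In the absence of a no-slip boundary, the $L^2$ bound of $\nabla_H\pi$ by $|v||\nabla v|$ appears in \cite{CLT16,LT19}. Closest to ours is the estimate of Kashiwabara \cite[\S3.1]{Kas26}, who already avoids the separate equations for the mean and the fluctuation of $v$ used in \cite{HK16,GHK17}. Our functional $E$ below is his, and so is inequality \eqref{eq:key} for smooth solutions with $f=0$ and $\theta=1$. He derives it by splitting the pressure into two parts and estimating the four resulting terms, with the help of the Calder\'on--Zygmund inequality and of two-dimensional Sobolev embeddings, one of them fractional. What we add is a shorter derivation, in which the pressure gives a single term, handled by orthogonality in $L^2$. No result on the primitive equations is used without proof.

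Section 2 fixes the notation and states the results (Theorem \ref{thm:main} and Corollary \ref{cor:steady}). The truncated problem is solved in Section 3, the a priori bound is proved in Section 4, and the truncation is removed in Section 5.

\section{Preliminaries and Main Results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, $|\cdot|$ for the Euclidean norm of vectors and matrices, and $v_z=\partial_zv$. Constants $C$ depend only on $h$. The vertical mean
\[
\overline g=\frac1h\int_{-h}^0g\,dz
\]
is regarded as a function on $\Omega$. Thus $g\mapsto\overline g$ is the orthogonal projection onto the functions independent of $z$. As usual, the conditions on $w$ in \eqref{eq:PE}--\eqref{eq:BC} amount to $w=w(v):=\int_z^0\divH v\,d\zeta$ and $\divH\overline v=0$. We therefore set
\begin{align*}
\bH&=\{v\in L^2(\Omega)^2:\ \divH\overline v=0\text{ in }\mathcal D'(G)\},\\
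\bH^1&=\{v\in\bH\cap H^1(\Omega)^2:\ v=0\text{ on }\Gamma_b\},\\
\bH^2&=\{v\in\bH^1\cap H^2(\Omega)^2:\ v_z=0\text{ on }\Gamma_u\},
\end{align*}
and look for $v(t)\in\bH^2$ and $\pi(t)\in H^1(G)$ such that
\begin{equation}\label{eq:v}
\partial_tv-\Delta v+B(v)+\nabla_H\pi=f,\qquad B(v):=v\cdot\nabla_Hv+w(v)\,v_z.
\end{equation}

The space $\bH$ is the orthogonal complement of the closed subspace $\{\nabla_H\pi:\pi\in H^1(G)\}$ of $L^2(\Omega)^2$. Let $P$ be the orthogonal projection onto $\bH$, and let $Q=I-P$. The range of $Q$ consists of functions independent of $z$, so
\begin{equation}\label{eq:Q}
|(Qg,\varphi)|=|(Q\overline g,\overline\varphi)|\le\|\overline g\|_2\,\|\overline\varphi\|_2,\qquad g,\varphi\in L^2(\Omega)^2.
\end{equation}
The two-dimensional Sobolev embedding $W^{1,1}(G)\hookrightarrow L^2(G)$, applied to $\overline\rho$, gives
\begin{equation}\label{eq:mean}
\|\overline\rho\|_2\le C\|\rho\|_{W^{1,1}(\Omega)},\qquad\rho\in W^{1,1}(\Omega).
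\end{equation}
Poincar\'e's inequality $\|g\|_2\le h\|g_z\|_2$ holds whenever $g\in H^1(\Omega)$ vanishes on $\Gamma_b$ or on $\Gamma_u$. For $v\in\bH^2$ we apply it to $v$, $|v|^2$ and $v_z$ without further comment. The hydrostatic Stokes operator $A=-P\Delta:\bH^2\to\bH$ satisfies $(Av,\phi)=(\nabla v,\nabla\phi)$ for $\phi\in\bH^1$.

For a Banach space $Z$, let $L^q_T(Z)$ be the space of $T$-periodic functions in $L^q_{\rm loc}(\R;Z)$, with the norm of $L^q(0,T;Z)$. We work in
\[
\bX=\{v\in L^2_T(\bH^2):\ \partial_tv\in L^2_T(\bH)\},\qquad\bY=L^2_T(W^{1,4}(\Omega)^2).
\]
Every $v\in\bX$ belongs to $C(\R;\bH^1)$, and
\begin{equation}\label{eq:chain}
\frac{d}{dt}\|\nabla v\|_2^2=2(\partial_tv,Av),\qquad
\frac{d}{dt}\Big(\frac14\|v\|_4^4+\frac12\|v_z\|_2^2\Big)=(\partial_tv,|v|^2v-v_{zz}),
\end{equation}
the differentiated functions being absolutely continuous. Indeed, for trigonometric polynomials in $t$, which are dense in $\bX$, this is an integration by parts. The first identity then bounds their norm in $C([0,T];\bH^1)$ by a multiple of their norm in $\bX$. Since $H^1\hookrightarrow L^6$, both identities pass to the limit in integrated form.

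We use two classical theorems.
\begin{itemize}
\item[(a)] \emph{The Aubin--Lions lemma} \cite{Sim87}. If $Z_1\hookrightarrow Z\hookrightarrow Z_0$ are Banach spaces and the first embedding is compact, then $L^2(0,T;Z_1)\cap H^1(0,T;Z_0)$ embeds compactly into $L^2(0,T;Z)$. With $H^2\hookrightarrow W^{1,4}\hookrightarrow L^2$ this shows that \emph{$\bX$ embeds compactly into $\bY$}.
\item[(b)] \emph{Schauder's theorem.} A continuous map of a Banach space into itself with relatively compact range has a fixed point.
\end{itemize}

\begin{definition}\label{def:strong}
A function $v\in\bX$ is a \emph{strong $T$-periodic solution} of \eqref{eq:PE}--\eqref{eq:BC} if \eqref{eq:v} holds almost everywhere for some $\pi\in L^2_T(H^1(G))$.
\end{definition}

\begin{remark}
The definition in \cite{GHK17} asks for a $T$-periodic $v\in C(\bH^1)\cap L^2_{\rm loc}(\bH^2)$ with $\partial_tv\in L^1_{\rm loc}(L^2)$ that satisfies the weak form of \eqref{eq:v} and the strong energy inequality. A solution in the sense of Definition \ref{def:strong} has all these properties. The weak form follows on multiplying \eqref{eq:v} by an $\bH^1$-valued test function and integrating by parts. The energy inequality holds with equality between any two times, by \eqref{eq:energy} below.
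\end{remark}

The following theorem is the main result of \cite{GHK17}.

\begin{theorem}\label{thm:main}
For every $T>0$ and every $f\in L^2_T(L^2(\Omega)^2)$, problem \eqref{eq:PE}--\eqref{eq:BC} has a strong $T$-periodic solution.
\end{theorem}

Its stationary counterpart, also stated in \cite{GHK17}, comes out of the same proof.

\begin{corollary}\label{cor:steady}
For every time-independent $f\in L^2(\Omega)^2$, equation \eqref{eq:v} has a time-independent solution $(v,\pi)\in\bH^2\times H^1(G)$.
\end{corollary}

\section{Time-Periodic Solutions of a Truncated Problem}

We start with the linear problem. The regularity of $A$ is known from \cite{Zia95} and \cite[\S3.1]{HK16}. For completeness we include a variant of the difference quotient proof in \cite{HK16}.

\begin{lemma}\label{lem:linear}
The operators $A:\bH^2\to\bH$ and $\partial_t+A:\bX\to L^2_T(\bH)$ are isomorphisms.
\end{lemma}

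\begin{proof}
Fix $\chi\in C_c^\infty(-h,0)$ with $\overline\chi=1$. We first note that $\bH^1$ is dense in $\bH$. By horizontal mollification it suffices to approximate those $g\in\bH$ for which $\overline g$ is smooth. If $\psi_n\in C_c^\infty(\Omega)^2$ tends to $g$ in $L^2$, then so does $\psi_n+\chi(\overline g-\overline{\psi_n})\in\bH^1$.

Given $g\in\bH$, the Riesz theorem provides a unique $v\in\bH^1$ with $(\nabla v,\nabla\phi)=(g,\phi)$ for all $\phi\in\bH^1$. Horizontal translations preserve $\bH^1$. We may thus take for $\phi$ both $v$ and its second horizontal difference quotients, which gives $\|\nabla v\|_2+\|\nabla\nabla_Hv\|_2\le C\|g\|_2$. Now let $\psi\in H^1(\Omega)^2$ vanish on $\Gamma_b$. Then $\phi=\psi-\chi\overline\psi$ has vertical mean zero and lies in $\bH^1$, whence
\[
|(v_z,\psi_z)|=\big|(g+\Delta_Hv,\psi-\chi\overline\psi)+(v_z,\chi'\,\overline\psi)\big|\le C\|g\|_2\|\psi\|_2.
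\]
It follows that $\|v_{zz}\|_2\le C\|g\|_2$ and, as $\psi$ is unrestricted on $\Gamma_u$, that $v_z=0$ there. So $v\in\bH^2$ and $\|v\|_{H^2}\le C\|g\|_2$. By density $Av=g$, which proves the first claim.

Being symmetric and onto, $A$ is self-adjoint in $\bH$. Hence, after complexification, $i\omega+A:\bH^2\to\bH$ is invertible for every $\omega\in\R$, and
\[
\|(i\omega+A)a\|_2^2=\omega^2\|a\|_2^2+\|Aa\|_2^2,\qquad a\in\bH^2.
\]
The second claim follows by Fourier expansion in $t$ and Parseval's identity.
\end{proof}

For $\varepsilon>0$ and $g\in L^2(\Omega)^2$ let $R_\varepsilon(g)=g/(1+\varepsilon\|g\|_2)$. Then
\begin{equation}\label{eq:R}
\|R_\varepsilon(g)\|_2\le1/\varepsilon,\qquad\|R_\varepsilon(g)-R_\varepsilon(g')\|_2\le2\|g-g'\|_2.
\end{equation}
On functions of time, $R_\varepsilon$ acts at each $t$ separately.

\begin{proposition}\label{prop:trunc}
For every $f\in L^2_T(L^2(\Omega)^2)$ and $\varepsilon>0$ there is $v_\varepsilon\in\bX$ with
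\begin{equation}\label{eq:trunc}
\partial_tv_\varepsilon+Av_\varepsilon+PR_\varepsilon(B(v_\varepsilon))=Pf.
\end{equation}
If $f$ is independent of $t$, then $v_\varepsilon$ can be chosen independent of $t$.
\end{proposition}

\begin{proof}
H\"older's inequality gives $\|v\cdot\nabla_Hv'+w(v)v'_z\|_2\le C\|v\|_{W^{1,4}}\|v'\|_{W^{1,4}}$. Therefore
\begin{equation}\label{eq:Bcont}
B:\bY\to L^1_T(L^2)\quad\text{is continuous.}
\end{equation}
By \eqref{eq:R}, the map $v\mapsto R_\varepsilon(B(v))$ is continuous from $\bY$ to $L^1_T(L^2)$ and has bounded range in $L^\infty_T(L^2)$. So it is also continuous, with bounded range, from $\bY$ to $L^2_T(L^2)$. By Lemma \ref{lem:linear},
\[
S(v)=(\partial_t+A)^{-1}P\big(f-R_\varepsilon(B(v))\big)
\]
maps $\bY$ continuously into a bounded subset of $\bX$, and such a set is relatively compact in $\bY$. Schauder's theorem yields a fixed point $v_\varepsilon$. If $f$ is independent of $t$, then $S$ preserves the closed subspace of time-independent functions in $\bY$, and we apply Schauder's theorem there.
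\end{proof}

\section{An A Priori Bound for Time-Periodic Solutions}

Equation \eqref{eq:trunc} has the form
\begin{equation}\label{eq:theta}
\partial_tv+Av+\theta(t)\,PB(v)=Pf,\qquad0\le\theta(t)\le1.
\end{equation}
In this section we bound the periodic solutions of all such equations at once.

\begin{proposition}\label{prop:bound}
Let $\theta:\R\to[0,1]$ be measurable and let $v\in\bX$ satisfy \eqref{eq:theta}. Then $\|v\|_{\bX}\le K$, where $K$ depends only on $h$, $T$ and $F=\|f\|_{L^2_T(L^2)}$.
\end{proposition}

\begin{proof}
The letter $K$ stands for any constant of this kind. For almost every $t$, the field $u=(v,w(v))$ lies in $H^1(\Omega)^3$, is divergence free, and is tangent to $\Gamma_u\cup\Gamma_b$. Hence $\int_\Omega u\cdot\nabla\rho=0$ for all $\rho\in W^{1,3/2}(\Omega)$. The choices $\rho=|v|^2$, $|v|^4$ and $|v_z|^2$ give
\begin{equation}\label{eq:cancel}
(B(v),v)=0,\qquad(B(v),|v|^2v)=0,\qquad(wv_z,v_{zz})=-(v\cdot\nabla_Hv_z,v_z).
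\end{equation}

\medskip\noindent
\emph{Step 1: The energy.} Testing \eqref{eq:theta} with $v$, we find
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\|v\|_2^2+\|\nabla v\|_2^2=(f,v).
\end{equation}
The right-hand side is at most $h\|f\|_2\|\nabla v\|_2$, and the first term integrates to zero over a period. Thus
\begin{equation}\label{eq:t0}
\int_0^T\|\nabla v\|_2^2\,dt\le h^2F^2,\qquad\text{and so}\qquad\|\nabla v(t_0)\|_2^2\le h^2F^2/T\quad\text{for some }t_0.
\end{equation}
By periodicity it suffices to estimate $v$ on $J=[t_0,t_0+T]$.

\medskip\noindent
\emph{Step 2: Dissipation dominates convection.} Put
\[
\varphi=|v|^2v-v_{zz},\qquad E=1+\frac14\|v\|_4^4+\frac12\|v_z\|_2^2,\qquad
D=\Big(\big\||v||\nabla v|\big\|_2^2+\|\nabla v_z\|_2^2\Big)^{1/2}.
\]
Integration by parts gives
\begin{equation}\label{eq:diss}
(-\Delta v,\varphi)=D^2+\tfrac12\big\|\nabla|v|^2\big\|_2^2\ge D^2.
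\end{equation}
There are no boundary terms, because $v=0$ on $\Gamma_b$ and $v_z=0$ on $\Gamma_u$. The identity $(\Delta_Hv,v_{zz})=\|\nabla_Hv_z\|_2^2$ used here is justified by horizontal mollification, which preserves $\bH^2$. Next, \eqref{eq:cancel} shows that $(B(v),\varphi)=(v\cdot\nabla_Hv_z,v_z)-(v\cdot\nabla_Hv,v_{zz})$. By the Cauchy--Schwarz inequality in $\R^2$,
\begin{equation}\label{eq:conv}
|(B(v),\varphi)|\le\int_\Omega|v|\big(|v_z||\nabla_Hv_z|+|\nabla_Hv||v_{zz}|\big)
\le\int_\Omega|v||\nabla v||\nabla v_z|\le\tfrac12D^2.
\end{equation}
Since $\Delta_Hv\in\bH$, we have $Av=-\Delta v+Qv_{zz}$, and \eqref{eq:theta} reads
\[
\partial_tv-\Delta v+\theta B(v)=Pf+Q\big(\theta B(v)-v_{zz}\big).
\]
We test this with $\varphi$. From \eqref{eq:chain}, \eqref{eq:diss}, \eqref{eq:conv} and \eqref{eq:Q} we obtain
\begin{equation}\label{eq:tested}
E'+\tfrac12D^2\le\|f\|_2\|\varphi\|_2+\big(\|\overline{B(v)}\|_2+\|v_{zz}\|_2\big)\|\overline\varphi\|_2.
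\end{equation}

\medskip\noindent
\emph{Step 3: The force and the pressure.} The embedding $H^1\hookrightarrow L^4$ gives $\||v|^2\|_4\le CD$. As $E\ge1$, it follows that
\[
\|\varphi\|_2\le\|v\|_4\big\||v|^2\big\|_4+\|v_{zz}\|_2\le CE^{1/2}D.
\]
Integration by parts in $z$ gives $\overline{wv_z}=\overline{v\divH v}$, so that
\[
\|\overline{B(v)}\|_2+\|v_{zz}\|_2\le CD.
\]
It remains to estimate the two parts of $\overline\varphi$. By \eqref{eq:mean},
\[
\big\|\overline{|v|^2v}\big\|_2\le C\int_\Omega|v|^2\big(|v|+|\nabla v|\big)\le CE^{1/2}\|\nabla v\|_2.
\]
Since $v_z=0$ on $\Gamma_u$, we also have
\[
\|\overline{v_{zz}}\|_2^2=\frac1h\int_{\Gamma_b}|v_z|^2=-\frac2h\,(v_z,v_{zz})\le C\|\nabla v\|_2\,D.
\]
With $s=(\|f\|_2+\|\nabla v\|_2)E^{1/2}$, the right-hand side of \eqref{eq:tested} is therefore at most $C(sD+s^{1/2}D^{3/2})\le\frac14D^2+Cs^2$. We have shown that
\begin{equation}\label{eq:key}
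E'+\tfrac14D^2\le C\big(\|f\|_2^2+\|\nabla v\|_2^2\big)E.
\end{equation}
By \eqref{eq:t0}, both $E(t_0)$ and the integral over $J$ of the coefficient of $E$ are at most $K$. Gronwall's lemma yields
\begin{equation}\label{eq:ED}
\sup_JE+\int_JD^2\,dt\le K.
\end{equation}

\medskip\noindent
\emph{Step 4: The norm in $\bX$.} We have $w^2\le h^2\,\overline{(\divH v)^2}$ pointwise. Applying \eqref{eq:mean} to $(\divH v)^2$ and to $|v_z|^2$, we get
\[
\|wv_z\|_2^2\le h^2\big\|\overline{(\divH v)^2}\big\|_2\,\big\|\overline{|v_z|^2}\big\|_2
\le C\|\nabla v\|_2\|v\|_{H^2}\|v_z\|_2\|\nabla v_z\|_2.
\]
Moreover $\|v\cdot\nabla_Hv\|_2\le D$, and $\|v\|_{H^2}\le C\|Av\|_2$ by Lemma \ref{lem:linear}. Hence
\begin{equation}\label{eq:B}
\|B(v)\|_2^2\le2D^2+\tfrac14\|Av\|_2^2+CED^2\|\nabla v\|_2^2.
\end{equation}
By \eqref{eq:theta}, $\|\partial_tv+Av\|_2^2\le2\|f\|_2^2+2\|B(v)\|_2^2$. We expand the square by means of \eqref{eq:chain} and insert \eqref{eq:B}:
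\[
\frac{d}{dt}\|\nabla v\|_2^2+\|\partial_tv\|_2^2+\tfrac12\|Av\|_2^2\le2\|f\|_2^2+4D^2+CED^2\|\nabla v\|_2^2.
\]
In view of \eqref{eq:t0} and \eqref{eq:ED}, Gronwall's lemma gives $\int_J(\|\partial_tv\|_2^2+\|Av\|_2^2)\,dt\le K$, which is the assertion.
\end{proof}

\section{Removal of the Truncation and Proof of the Main Results}

Let $v_\varepsilon$ be given by Proposition \ref{prop:trunc}. It solves \eqref{eq:theta} with $\theta(t)=(1+\varepsilon\|B(v_\varepsilon(t))\|_2)^{-1}$, so Proposition \ref{prop:bound} bounds $\|v_\varepsilon\|_{\bX}$ independently of $\varepsilon$. Along a sequence $\varepsilon\to0$, the functions $v_\varepsilon$ therefore converge to some $v$, weakly in $\bX$ and strongly in $\bY$. By \eqref{eq:R},
\[
\|R_\varepsilon(B(v_\varepsilon))-B(v)\|_{L^1_T(L^2)}
\le2\|B(v_\varepsilon)-B(v)\|_{L^1_T(L^2)}+\|R_\varepsilon(B(v))-B(v)\|_{L^1_T(L^2)}.
\]
The first term on the right tends to zero by \eqref{eq:Bcont}, and the second by dominated convergence. Passing to the limit in \eqref{eq:trunc}, we obtain
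\[
\partial_tv+Av+PB(v)=Pf.
\]
This is \eqref{eq:theta} with $\theta=1$, so \eqref{eq:ED} and \eqref{eq:B} show that $B(v)\in L^2_T(L^2)$. The function $f-\partial_tv+\Delta v-B(v)$ thus belongs to $L^2_T(L^2)$ and is annihilated by $P$. It equals $\nabla_H\pi$ for a unique $\pi\in L^2_T(H^1(G))$ with $\int_G\pi=0$, and Theorem \ref{thm:main} is proved.

If $f$ is independent of $t$, we fix any $T>0$ and choose each $v_\varepsilon$ independent of $t$. Then $v$ and $\pi$ are independent of $t$ as well, which proves Corollary \ref{cor:steady}.\qed

\end{document}
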